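\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}

\title{A short proof that geometric property (T) is a coarse invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathcal H}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\Ccs}{\mathbb C_{\mathrm{cs}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\maketitle

\begin{abstract}
Winkel extended the geometric property (T) of Willett and Yu to measured coarse spaces of bounded geometry, and proved that it depends neither on the measure nor on the space within its coarse equivalence class.
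We give a short proof of this theorem in its full generality.
The proof works directly with the definition, and uses no Laplacians, spectral gaps or maximal $C^*$-algebras.
\end{abstract}

\section{Introduction}

Geometric property (T) first appeared in work of Willett and Yu \cite{WilYu12}, as an obstruction to the maximal coarse Baum--Connes conjecture.
In \cite[Section 4]{WilYu14} they proved that it is a coarse invariant of monogenic discrete spaces of bounded geometry.
Their argument is based on a Morita equivalence, and they remark that they could not find a short proof.
Winkel \cite{Win21} defined the property for spaces that need be neither discrete nor monogenic, a setting that has since been used to study warped cones \cite{DenToy26,Toy26}.
His definition involves a measure, and his main result is the following theorem.
Here, as in \cite{Win21}, every space is assumed to be a countable union of bounded sets.

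\begin{maintheorem}[Winkel]
Let $X$ and $X'$ be coarsely equivalent spaces of bounded geometry, and let $\mu$ and $\mu'$ be uniformly bounded measures on them, each admitting a gordo set.
If one of $(X,\mu)$ and $(X',\mu')$ has geometric property (T), then so does the other.
In particular, the property does not depend on the choice of such a measure.
\end{maintheorem}

The proof in \cite[Sections 7 and 8]{Win21} has several stages.
Property (T) is first expressed as a spectral gap for a Laplacian, and then as the statement that a certain left ideal of the maximal $C^*$-algebra is generated by a projection.
The maximal $C^*$-algebra of a weighted discrete subspace is identified with a corner of that of $X$, and the two left ideals are compared.
A separate argument removes the weights, and the theorem follows by passing through six intermediate measured spaces.

There are two later invariance theorems of a similar kind.
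Guo and Wang \cite{GuoWan25} treat a Banach space version of the property for discrete spaces.
Qiang, Liu and Hou \cite{QiaLiuHou26} prove Morita invariance of the topological property (T) of \cite{DelWil18} for ample groupoids with compact unit space.
Neither statement covers non-discrete measured spaces, and we know of no proof of the theorem above other than the original one.

The purpose of this note is to prove the theorem in a single step from $X'$ to $X$.
We cut both spaces into pieces indexed by the same set (Section \ref{sec-blocks}).
For an operator $S\colon L^2X\to L^2X'$ with controlled support, taking the absolute value of each row then gives
\[S^*S=R_1^2+\dots+R_N^2,\]
where the $R_k$ are self-adjoint block diagonal operators on $L^2X$, and they kill the constant function if $S$ does (Section \ref{sec-operators}).
We use this identity twice.
It supplies the positivity needed to turn a vector in a representation for $X$ into a representation for $X'$.
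It also turns an operator that witnesses property (T) for $X'$ into one that witnesses it for $X$ (Section \ref{sec-invariance}).
No reformulation of property (T) is needed, nor any correspondence between all representations of the two algebras.
The argument is symmetric in $X$ and $X'$, and a change of measure is just a special case.

Several ingredients are taken from the earlier proofs.
The use of averaging operators and induced representations for this problem is due to Willett and Yu \cite{WilYu14}, and was adapted to measured spaces in \cite{Win21}.
Our representation is a cyclic instance of Rieffel induction \cite{Rie74}.
The construction of partitions from gordo sets, the colouring of blocks, and the use of blockwise square roots to obtain positivity all come from \cite{Win21}.
Our contribution is the direct comparison just described, which makes the intermediate stages unnecessary.
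Everything we use beyond elementary coarse geometry and operator theory is proved below.

\section{Preliminaries on coarse spaces}

We follow the terminology of \cite{Roe03} and \cite{Win21}.
A \emph{coarse space} is a set $X$ with a family of \emph{controlled} subsets of $X\times X$ that contains the diagonal and is closed under subsets, finite unions, inverses and composition.
For a controlled set $E$, put $E_x=\{z\mid(z,x)\in E\}$ and $E_U=\bigcup_{x\in U}E_x$.
A set $U$ is \emph{$E$-bounded} if $U\times U\subseteq E$, and \emph{bounded} if this holds for some controlled $E$.
The space is \emph{discrete of bounded geometry} if $\sup_x\#E_x<\infty$ for every controlled $E$.

Two maps $f_1,f_2$ into $X$ are \emph{close} if the pairs $(f_1(z),f_2(z))$ form a controlled set.
A map $f\colon X\to X'$ is a \emph{coarse equivalence} if there is $g\colon X'\to X$ such that $f\times f$ and $g\times g$ preserve controlled sets and $gf$ and $fg$ are close to the identity maps.
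In that case preimages of controlled sets under $f\times f$ are controlled too.
A subset $Y\subseteq X$ is \emph{coarsely dense} if some map $X\to Y$ is close to the identity of $X$.
Any such map is a coarse equivalence, and coarse equivalences send coarsely dense sets to coarsely dense sets.

\begin{definition}
Let $\mu$ be a measure on a coarse space $X$ for which points are measurable.
\begin{enumerate}[(i)]
\item We call $\mu$ \emph{uniformly bounded} if, for every controlled $E$, the measures of the $E$-bounded measurable sets have a finite upper bound.
\item We call a controlled set $E$ \emph{measurable} if $E_U$ is measurable whenever $U$ is.
\item A \emph{gordo set} is a symmetric measurable controlled set $G$ with $\inf_x\mu(G_x)>0$.
\end{enumerate}
\end{definition}

Throughout, $(X,\mu)$ and $(X',\mu')$ are non-empty coarse spaces, each a countable union of bounded sets, with uniformly bounded measures that admit gordo sets.
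Bounded geometry in the sense of \cite{Win21} is equivalent to the existence of such a measure, and only the measure will be used.

\section{Geometric property (T)}

We now recall the definitions from \cite[Sections 5 and 6]{Win21}.
Write $M_h$ for multiplication by $h\in L^\infty X$, and $P_U$ for the projection of $L^2X$ onto $L^2U$.
An operator $T\in B(L^2X)$ is \emph{supported on} a measurable controlled set $E$ if $P_UT=P_UTP_{E_U}$ for all measurable $U$.
The operators supported on some such $E$ form a unital $*$-algebra $\Ccs[X]$.
They can be applied to the constant function: $\Phi(T)=T\one_X$ is the function that agrees with $T\one_{E_U}$ on each bounded measurable set $U$.

An \emph{$(E,\epsilon)$-blocking collection} is a family $(D_i)$ of disjoint measurable $E$-bounded sets, each of measure at least $\epsilon$.
An operator is \emph{in $(E,\epsilon)$-blocks} if it is supported on $\bigsqcup_iD_i\times D_i$ for such a family.

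A \emph{representation} $(\rho,\H)$ is a unital $*$-homomorphism $\rho\colon\Ccs[X]\to B(\H)$, with no continuity assumed.
Its closed subspace of \emph{constant vectors} is
\[\H_c=\{v\in\H\mid\rho(T)v=0\text{ whenever }\Phi(T)=0\}.\]
Equivalently, $v$ is constant if $\rho(T-M_{\Phi(T)})v=0$ whenever $\Phi(T)$ is bounded.

\begin{definition}\label{def-T}
The space $(X,\mu)$ has \emph{geometric property (T)} if there are a controlled set $E$ and $\epsilon,\gamma>0$ for which the following holds.
Given a representation $(\rho,\H)$ and a unit vector $v\in\H_c^\perp$, some non-zero operator $T$ in $(E,\epsilon)$-blocks has $\Phi(T)$ bounded and satisfies
\[\norm{\rho(T-M_{\Phi(T)})v}\geq\gamma\norm T.\]
\end{definition}

Here $\norm T$ is the norm in $B(L^2X)$.
The requirement $T\neq0$ is implicit in \cite{Win21}.

\section{Matching blocking collections}\label{sec-blocks}

From here on, $X$ and $X'$ are coarsely equivalent.
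We begin by partitioning them into blocking collections with a common index set.

\begin{lemma}\label{lem-partition}
There are a countable discrete space $Y$ of bounded geometry, constants $0<a\leq b$, and coarse equivalences $q\colon X\to Y$ and $q'\colon X'\to Y$ whose fibres are all measurable, with measures in $[a,b]$.
\end{lemma}
\begin{proof}
Let $G$ and $G'$ be gordo sets for $\mu$ and $\mu'$.
Call $Z\subseteq X$ \emph{separated} if the sets $G_z$, $z\in Z$, are disjoint, and similarly in $X'$.
If $U$ is a finite $E$-bounded subset of a separated set $Z$, then $G_U$ is $G\circ E\circ G$-bounded and $\mu(G_U)\geq\#U\cdot\inf_x\mu(G_x)$.
This bounds $\#U$ in terms of $E$.
So $Z$ is discrete of bounded geometry, and it is countable because it meets every bounded set in a finite set.

Let $f\colon X\to X'$ be a coarse equivalence.
By Zorn's Lemma, choose $Y\subseteq X$ maximal such that $(G_y)_{y\in Y}$ and $(G'_{f(y)})_{y\in Y}$ are both disjoint families.
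For each $x\in X$, maximality gives $y\in Y$ with
\[(x,y)\in(G\circ G)\cup(f\times f)^{-1}(G'\circ G').\]
Hence $Y\subseteq X$ and $f(Y)\subseteq X'$ are separated and coarsely dense, and $f$ restricts to a bijective coarse equivalence between them.

Let $r\colon X\to Y$ be close to the identity, and let $\{z_1,z_2,\dots\}$ be a maximal separated subset of $X$.
The measurable sets $(G\circ G)_{z_n}$ cover $X$.
For $y\in Y$ and $x\in G_y$, put $q(x)=y$.
For every other $x$, put $q(x)=r(z_n)$, where $n$ is least with $x\in(G\circ G)_{z_n}$.
Then $q$ has measurable fibres and is close to the identity, so it is a coarse equivalence.
Its fibres are $E$-bounded for a single controlled set $E$, and $q^{-1}(y)\supseteq G_y$, which gives the two bounds on their measures.
The same construction gives a map $X'\to f(Y)$, and composing it with $(f|_Y)^{-1}$ gives $q'$.
\end{proof}

We fix these data and write
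\[A_y=q^{-1}(y),\qquad A'_y=(q')^{-1}(y),\qquad c=\sqrt{b/a}.\]

\section{Controlled operators between two spaces}\label{sec-operators}

Operators between $L^2X=\bigoplus_yL^2A_y$ and $L^2X'=\bigoplus_yL^2A'_y$ are now matrices indexed by $Y$.
The letter $F$ will always denote a symmetric controlled subset of $Y\times Y$ that contains the diagonal.

\begin{definition}
A bounded operator $S\colon L^2X\to L^2X'$ is \emph{$F$-controlled} if $P_{A'_y}SP_{A_z}=0$ for all $(y,z)\notin F$.
It is \emph{controlled} if this holds for some $F$.
We use the same terms for operators from $L^2X'$ to $L^2X$, and from either space to itself.
\end{definition}

Sums, products and adjoints of controlled operators are controlled.
Given $F$, put $D_y=q^{-1}(F_y)$ and $D'_y=(q')^{-1}(F_y)$.
An $F$-controlled operator $S\colon L^2X\to L^2X'$ has \emph{rows} $S_y\colon L^2D_y\to L^2A'_y$, of norm at most $\norm S$, determined by
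\begin{equation}\label{eq-rows}
(S\xi)|_{A'_y}=S_y(\xi|_{D_y}).
\end{equation}
Since each $F_y$ is finite, this formula makes sense for all $\xi\in\prod_yL^2A_y$, and the resulting action of controlled operators respects products.
In particular $S\one_X$ is defined.

The controlled operators on $L^2X$ are exactly the elements of $\Ccs[X]$.
Indeed, if $T$ is supported on $E$ and $F\supseteq(q\times q)(E)$, then $E_{A_y}\subseteq D_y$, so $T$ is $F$-controlled.
Conversely, an $F$-controlled operator is supported on $E=(q\times q)^{-1}(F)$, since $E_U$ is the measurable set $\bigcup_{y\in q(U)}D_y$.
The two meanings of $T\one_X$ agree, and the same remarks apply to $X'$.

The next lemma is the main tool.

\begin{lemma}\label{lem-squares}
Given $F$, let $N=\sup_y\#(F\circ F)_y$ and $E=(q\times q)^{-1}(F\circ F)$.
For every $F$-controlled $S\colon L^2X\to L^2X'$ there are self-adjoint operators $R_1,\dots,R_N\in\Ccs[X]$ in $(E,a)$-blocks such that
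\[S^*S=R_1^2+\dots+R_N^2\qquad\text{and}\qquad\norm{R_k}\leq\norm S.\]
If $S\one_X=0$, then also $\Phi(R_k)=0$ for all $k$.
\end{lemma}
\begin{proof}
Each $D_y$ meets $D_z$ for at most $N-1$ indices $z\neq y$.
Colouring the points of $Y$ one at a time, we obtain a partition $Y=Y_1\sqcup\dots\sqcup Y_N$ such that each family $(D_y)_{y\in Y_k}$ is disjoint.
These families are $(E,a)$-blocking.
Define
\[R_k=\bigoplus_{y\in Y_k}|S_y|,\qquad\text{where }|S_y|=(S_y^*S_y)^{1/2}\in B(L^2D_y),\]
and extend it by zero outside the blocks.
Then $\norm{R_k}\leq\norm S$.
For $\xi\in L^2X$, equation \eqref{eq-rows} gives
\[\norm{S\xi}^2=\sum_{y\in Y}\norm{S_y(\xi|_{D_y})}^2=\sum_{k=1}^N\norm{R_k\xi}^2,\]
which is the required identity.
If $S\one_X=0$, then $\one_{D_y}\in\ker S_y=\ker|S_y|$ for every $y$, so $\Phi(R_k)=0$.
\end{proof}

\begin{lemma}\label{lem-unitaries}
Each of the algebras $\Ccs[X]$ and $\Ccs[X']$ is spanned by its unitaries.
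\end{lemma}
\begin{proof}
By symmetry it suffices to treat an $F$-controlled $T\in\Ccs[X]$.
Its rows $T_y$ map $L^2D_y$ into $L^2A_y\subseteq L^2D_y$.
With the colouring above, $T=\sum_k\bigoplus_{y\in Y_k}T_y$.
The $k$-th term lies in the unital $C^*$-algebra $\mathbb C1+\prod_{y\in Y_k}B(L^2D_y)\subseteq\Ccs[X]$, where the product consists of the bounded families.
Every unital $C^*$-algebra is spanned by its unitaries.
\end{proof}

\section{Coarse invariance}\label{sec-invariance}

We first move a vector from a representation of $\Ccs[X]$ to a representation of $\Ccs[X']$.
We then apply property (T) there, and bring the resulting operator back with Lemma \ref{lem-squares}.

Define averaging operators $W\colon L^2X\to L^2X'$ and $V\colon L^2X'\to L^2X$ by
\[(W\xi)|_{A'_y}=\frac1{\mu(A_y)}\int_{A_y}\xi\,d\mu,\qquad(V\eta)|_{A_y}=\frac1{\mu'(A'_y)}\int_{A'_y}\eta\,d\mu'.\]
Their matrices are diagonal, and $\norm V,\norm W\leq c$ by the Cauchy--Schwarz inequality.
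We have $W\one_X=\one_{X'}$ and $V\one_{X'}=\one_X$.
The product $VW$ is the orthogonal projection onto the functions that are constant on each $A_y$.

\begin{lemma}\label{lem-induction}
Let $(\rho,\H)$ be a representation of $\Ccs[X]$ and let $v\in\H$.
\begin{enumerate}[(i)]
\item There are a representation $(\pi,\K)$ of $\Ccs[X']$ and a linear map $S\mapsto[S]$, from the controlled operators $L^2X\to L^2X'$ onto a dense subspace of $\K$, such that
\[\langle[S],[S']\rangle=\langle\rho(S'^*S)v,v\rangle\qquad\text{and}\qquad\pi(T)[S]=[TS].\]
\item The formula $J[S]=\rho(VS)v$ defines an operator $J\colon\K\to\H$ with $\norm J\leq c$ and $J\K_c\subseteq\H_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem-squares} we have $\langle\rho(S^*S)v,v\rangle=\sum_k\norm{\rho(R_k)v}^2$, so the given sesquilinear form is positive semi-definite.
Divide by its null space and complete to obtain $\K$.
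Left multiplication by a unitary of $\Ccs[X']$ preserves the form.
By Lemma \ref{lem-unitaries}, left multiplication by any $T\in\Ccs[X']$ therefore induces a bounded operator $\pi(T)$ on $\K$.
The map $\pi$ is a unital homomorphism, and it preserves adjoints because $S'^*(TS)=(T^*S')^*S$.

(ii) For $T\in\Ccs[X]$ and controlled $S$ we have
\begin{equation}\label{eq-J}
\norm{\rho(T)\rho(VS)v}^2=\langle\pi(V^*T^*TV)[S],[S]\rangle.
\end{equation}
The operator $V^*V$ lies in the $C^*$-algebra $\prod_yB(L^2A'_y)\subseteq\Ccs[X']$, on which $\pi$ is automatically contractive.
So the case $T=1$ shows that $J$ is well defined and $\norm J\leq c$.
By continuity, \eqref{eq-J} gives $\norm{\rho(T)Jw}^2=\langle\pi(V^*T^*TV)w,w\rangle$ for all $w\in\K$.
If $\Phi(T)=0$, then $\Phi(V^*T^*TV)=V^*T^*T\one_X=0$, and so $\rho(T)Jw=0$ for all $w\in\K_c$.
\end{proof}

We can now prove the theorem.

\begin{theorem}[Winkel]\label{thm-main}
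Let $X$ and $X'$ be coarsely equivalent spaces of bounded geometry, and let $\mu$ and $\mu'$ be uniformly bounded measures on them, each admitting a gordo set.
If one of $(X,\mu)$ and $(X',\mu')$ has geometric property (T), then so does the other.
In particular, the property does not depend on the choice of such a measure.
\end{theorem}
\begin{proof}
By symmetry, we may assume that $(X',\mu')$ satisfies Definition \ref{def-T} with data $(E',\epsilon,\gamma)$.
Choose $F\supseteq(q'\times q')(E')$, and let $N$ and $E$ be as in Lemma \ref{lem-squares}.
We show that $(X,\mu)$ satisfies the definition with data $(E,a,\delta)$, where
\[\delta=\left(2+\frac{2c^2N}\gamma\right)^{-1}.\]

Let $(\rho,\H)$ be a representation of $\Ccs[X]$, let $v\in\H_c^\perp$ be a unit vector, and apply Lemma \ref{lem-induction}.
Write $[W]=w_0+w_1$ with $w_0\in\K_c$ and $w_1\in\K_c^\perp$.
Property (T) for $X'$ gives an $F$-controlled $T\in\Ccs[X']$, with $\norm T\leq1$ and $\Phi(T)$ bounded, such that
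\[\gamma\norm{w_1}\leq\norm{\pi(T-M_{\Phi(T)})w_1}.\]
(If $w_1=0$, take $T=0$.)
Since $w_0$ is constant, the right-hand side equals $\norm{[S]}$, where
\[S=(T-M_{\Phi(T)})W.\]
Put $R_0=1-VW$, an operator in $(E,a)$-blocks with $\Phi(R_0)=0$.
Then
\[v=\rho(R_0)v+J[W]=\rho(R_0)v+Jw_0+Jw_1.\]
The vector $Jw_0$ is constant, hence orthogonal to $v$.
Taking the inner product with $v$ gives
\begin{equation}\label{eq-main}
1\leq\norm{\rho(R_0)v}+c\norm{w_1}\leq\norm{\rho(R_0)v}+\frac c\gamma\norm{[S]}.
\end{equation}

The operator $S$ is $F$-controlled and $S\one_X=0$.
To bound its norm, note that
\[\norm{\Phi(T)|_{A'_y}}_2^2=\norm{T_y\one_{D'_y}}_2^2\leq\mu'(D'_y)\leq Nb.\]
On $A'_y$, the function $W\xi$ is a constant of modulus at most $a^{-1/2}\norm{\xi|_{A_y}}_2$.
Hence $\norm{M_{\Phi(T)}W}\leq c\sqrt N$, and so $\norm S\leq c+c\sqrt N\leq2c\sqrt N$.
Lemma \ref{lem-squares} now gives operators $R_1,\dots,R_N$ in $(E,a)$-blocks with
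\[\Phi(R_k)=0,\qquad\norm{R_k}\leq2c\sqrt N,\qquad\norm{[S]}^2=\sum_{k=1}^N\norm{\rho(R_k)v}^2.\]

Suppose that $\norm{\rho(R_k)v}\leq\delta\norm{R_k}$ for all $0\leq k\leq N$.
Then $\norm{\rho(R_0)v}\leq\delta$ and $\norm{[S]}\leq2cN\delta$, so \eqref{eq-main} gives
\[1\leq\delta\left(1+\frac{2c^2N}\gamma\right)<1,\]
a contradiction.
Thus $\norm{\rho(R_k)v}>\delta\norm{R_k}$ for some $k$.
This $R_k$ is a non-zero operator in $(E,a)$-blocks with $\Phi(R_k)=0$, so it is as required by Definition \ref{def-T}.

The last assertion of the theorem is the case $X'=X$.
\end{proof}

\begin{remark}
The operator found in the proof lies in the kernel of $\Phi$.
Taking $(X',\mu')=(X,\mu)$, we see that Definition \ref{def-T} is unchanged if one requires $\Phi(T)=0$, so the theorem holds for that formulation as well.
In \cite{Win21} this equivalence is obtained by replacing $T$ with $T-M_{\Phi(T)}$.
We have not relied on that step, because for a non-discrete measure $\norm{M_{\Phi(T)}}$ need not be bounded in terms of $\norm T$.
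For example, on $[0,1]$ the operator $T\xi=(\int\xi)h$ has norm $\norm h_2$, while $\norm{M_{\Phi(T)}}=\norm h_\infty$.
In the proof above, composing with $W$ is what restores a uniform bound.
\end{remark}

\end{document}
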